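\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{defin}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pdet}{{\det}'}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Which Graphs Have Hamiltonian Random Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the random lift of every connected $d$-regular graph with $d\ge3$ is asymptotically almost surely hamiltonian. More generally, we characterize all graphs whose random lifts have this property, in terms of their fractional $2$-factors. We also construct graphs of arbitrarily large minimum degree whose random lifts are hamiltonian with probability bounded away from both $0$ and $1$. This settles two problems of Linial.
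\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops. Parallel edges are allowed, and two parallel edges form a cycle. An {\em $n$-lift} $\tilde G$ of a {\em base graph} $G$ has a set of $n$ vertices, called a {\em fiber}, above each vertex of $G$, and a perfect matching between the fibers of $u$ and $v$ above each edge $uv$. Choosing these matchings uniformly and independently gives the {\em random $n$-lift} of Amit and Linial~\cite{AL}. We write $h_n(G)$ for the probability that it is hamiltonian. The graph $G$ is always fixed, and {\em aas} means with probability tending to $1$ as $n\to\infty$.

Linial and Rozenman~\cite{LR} proved a zero-one law for perfect matchings in random lifts, in which the outcome is governed by the fractional perfect matchings of the base graph. For Hamilton cycles, Linial~\cite{Linial} posed two problems.

\begin{problem}
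Does $h_n(G)$ tend to $0$ or to $1$ for every graph $G$?
\end{problem}

\begin{problem}
Does $h_n(G)$ tend to $1$ whenever $G$ is connected and $d$-regular with $d\ge3$?
\end{problem}

Burgin, Chebolu, Cooper and Frieze~\cite{BCCF} showed that $h_n(G)\to1$ for sufficiently large complete graphs and balanced complete bipartite graphs. \L uczak, Witkowski and Witkowski~\cite{LWW} proved the same when $\delta(G)\ge5$ and $G$ has two edge-disjoint Hamilton cycles with a non-bipartite union. The theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} applies to lifts which are strong spectral expanders, but this requires $G$ itself to have large degree and a large spectral gap. Greenhill, Janson and Ruci\'nski~\cite{GJR} conjectured a positive answer to Problem~2, also for graphs with parallel edges, and suggested attacking it by small subgraph conditioning. Even the case $G=K_4$ is listed as open in Frieze's bibliography~\cite{Frieze}. We prove the conjecture.

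\begin{theorem}\label{thm:regular}
If $G$ has a connected spanning $d$-regular subgraph for some $d\ge3$, then the random lift of $G$ is aas hamiltonian.
\end{theorem}

The case $d=4$ contains the theorem of~\cite{LWW}, without the assumptions on the minimum degree and on bipartiteness.

Theorem~\ref{thm:regular} is a special case of a characterization. A {\em fractional $2$-factor} of $G$ is a function $x:E(G)\to[0,1]$ with $\sum_{e\ni v}x_e=2$ for every vertex $v$.

\begin{defin}
Suppose that $G$ has a fractional $2$-factor. An edge $e$ is {\em forced} if $x_e=1$ for all fractional $2$-factors $x$, {\em null} if $x_e=0$ for all of them, and {\em free} otherwise. Let $G^*$ be $G$ with the null edges deleted. The free edges form the {\em free components} of $G$, and a free component which is a cycle is a {\em free cycle}.

A {\em selection} is a choice of a perfect matching in each free cycle; if there are no free cycles, there is one selection, the empty one. A selection is {\em acyclic} if its edges and the forced edges together form a forest. An integer $n$ is {\em admissible} if it is even, or if for each free component the number of forced edges with exactly one end in it is even.
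\end{defin}

It is easy to see (Section~\ref{sec:obs}) that no $n$-lift of $G$ is hamiltonian unless $G$ has a fractional $2$-factor, $G^*$ is connected and $n$ is admissible. Our main result deals with all other cases.

\begin{theorem}\label{thm:main}
Let $G$ have a fractional $2$-factor, let $G^*$ be connected, and let $n\to\infty$ through admissible values.
\begin{enumerate}
\item[(i)] If $G$ has an acyclic selection, then $h_n(G)\to1$.
\item[(ii)] If $G$ has no acyclic selection, then $\limsup h_n(G)<1$. If some free cycle is odd, then $h_n(G)\to0$.
\item[(iii)] If all free cycles are even and some free component is not a cycle, then $\liminf h_n(G)>0$. A free component which is not a cycle exists whenever $\delta(G)\ge3$.
\end{enumerate}
\end{theorem}

For a connected $d$-regular graph with $d\ge3$, the function $x\equiv2/d$ shows that all edges are free. Then every $n$ is admissible and the empty selection is acyclic, so Theorem~\ref{thm:regular} follows from~(i).

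Parts (i) and (ii) determine exactly which graphs have aas hamiltonian lifts. If $\delta(G)\ge3$, the theorem also determines exactly when $h_n(G)\to0$. (For some graphs with $\delta(G)=2$, those in which all free components are even cycles, we show that $\limsup h_n(G)<1$ but do not decide whether $h_n(G)\to0$.) The intermediate case does occur, so Problem~1 has a negative answer, for a reason unrelated to the parity of~$n$.

\begin{theorem}\label{thm:example}
For every $s\ge3$ there is a simple graph $G$ with $\delta(G)=s$ such that $0<\liminf h_n(G)\le\limsup h_n(G)<1$, where $n$ runs through all positive integers.
\end{theorem}

Section~\ref{sec:prel} collects the tools. Section~\ref{sec:con} builds a Hamilton cycle in three phases, and Section~\ref{sec:an} analyses the last of them. Section~\ref{sec:obs} treats the obstructions and proves Theorem~\ref{thm:example}. The longer lemmas are proved in Section~\ref{sec:lem}.

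\section{Preliminaries}\label{sec:prel}

We use the small subgraph conditioning method of Robinson and Wormald~\cite{RW}, in the form given by Janson~\cite{Janson} (see also \cite[Chapter~9]{JLR}). Here $(X)_j$ is the falling factorial.

\begin{theorem}\label{thm:ssc}
Let $\lambda_c>0$ and $\delta_c>-1$ be constants, indexed by a countable set, with $\sum_c\lambda_c\delta_c^2<\infty$. For each $n$ let $Y$ and $X_c$ be non-negative integer-valued random variables with $\E Y>0$. Suppose that
\begin{enumerate}
\item[(a)] the $X_c$ converge jointly to independent Poisson variables with means~$\lambda_c$;
\item[(b)] $\E\big(Y\prod_c(X_c)_{j_c}\big)/\E Y\to\prod_c(\lambda_c(1+\delta_c))^{j_c}$ for every finitely supported sequence $(j_c)$ of non-negative integers;
\item[(c)] $\E Y^2/(\E Y)^2\to\exp(\sum_c\lambda_c\delta_c^2)$.
\end{enumerate}
Then aas $Y>0$.
\end{theorem}

The idea of the proof is to count $2$-factors of the lift and to deal with their connectivity separately. An entropy inequality at a single vertex locates the main term of the second moment, for every base graph. The probability that one or two $2$-factors are connected is given by a determinant. The logarithms of all determinants which arise are sums over closed walks, and these add up to the sum required in~(c).

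We begin with the entropy inequality. We write $\KL$ for relative entropy. If $\mu$ is the law of a random set $S$, then $\mu_e$ is the law of $1_{e\in S}$. If $\pi$ is the law of a pair $(S,S')$, then $\pi_e$ is the law of $(1_{e\in S},1_{e\in S'})$.

\begin{lemma}\label{lem:entropy}
Let $d\ge3$, $b\in\{1,2\}$, and let $x\in(0,1)^d$ have sum $b$. There are $\gamma>0$ and a distribution $\mu$ of full support on the $b$-subsets $S$ of $[d]$, with $\mu(e\in S)=x_e$ for all $e$, such that the following hold.
\begin{enumerate}
\item[(a)] The correlations $\rho_{ef}$ of $1_{e\in S}$ and $1_{f\in S}$ satisfy $\rho_{ef}<0$ for $f\ne e$, and $\sum_{f\ne e}\rho_{ef}^2<1$ for every $e$.
\item[(b)] Every distribution $\pi$ on pairs of $b$-subsets satisfies
\[
\sum_e\KL(\pi_e\|\mu_e\otimes\mu_e)\le(2-\gamma)\KL(\pi\|\mu\otimes\mu).
\]
\end{enumerate}
\end{lemma}

Without the gain $\gamma$, inequalities of this kind are known from the concavity of the Bethe entropy (Vontobel~\cite{Vontobel}) and from entropic independence~\cite{AJKPV}. We give a direct proof.

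Connectivity is studied in the following model. A {\em system} is a family of {\em pieces}, thought of as paths, each with two ends. Every end has a {\em type} in a finite set $D$ with an involution $\al\mapsto\bar\al$. Let $N_{\al\be}$ be the number of ends of type $\al$ whose piece has its other end of type $\be$. The matrix $N$ is symmetric, and we require that $r_\al=\sum_\be N_{\al\be}$ satisfies $r_\al=r_{\bar\al}$. To {\em glue} a pair of types $\al\ne\bar\al$ is to join the ends of type $\al$ to those of type $\bar\al$ by a uniformly random bijection, independently for different pairs.

We consider sequences of systems with $D$ fixed, in which
\[
N_{\al\be}/n\to\nu_{\al\be},\qquad \nu_\al:=\sum_\be\nu_{\al\be}>0,\qquad N_{\al\be}=O(1)\text{ whenever }\nu_{\al\be}=0 .
\]
The sequence is {\em exact} if $N_{\al\be}=0$ whenever $\nu_{\al\be}=0$. Its {\em transition matrix} is $P_{\al\be}=\nu_{\al\bar\be}/\nu_\al$. Its {\em type graph} on $D$ joins $\al$ to $\bar\al$ and to every $\be$ with $\nu_{\al\be}>0$.

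The matrix $P$ is stochastic and has the positive stationary measure $(\nu_\al)$, so all its communicating classes are closed. Since $\nu_\al P_{\al\be}=\nu_{\bar\be}P_{\bar\be\bar\al}$, the involution maps classes to classes, and the components of the type graph are the sets $C\cup\bar C$, where $C$ is a class. So if the type graph is connected, the number $\kappa$ of classes is $1$ or $2$. We write $\pdet$ for the product of the non-zero eigenvalues.

\begin{lemma}\label{lem:cycle}
Suppose that the type graph is connected and the involution has no fixed points. If $\kappa=2$, suppose also that each piece has one end in each class, as is automatic for exact sequences. Let $M$ be the number of pieces. The probability that gluing all types produces a single cycle is
\[
(1+o(1))\,c_\kappa M^{-\kappa/2}\pdet(I-P)^{1/2},\qquad c_1=\sqrt\pi/2,\quad c_2=1 .
\]
\end{lemma}

We say that an event holds {\em with overwhelming probability} if it fails with probability $n^{-\omega(1)}$.

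\begin{lemma}\label{lem:partial}
Consider an exact sequence. Let $D_0\subset D$ be invariant under the involution and contain neither a fixed point of it nor a whole component of the type graph. Let $P_0$ be the restriction of $P$ to $D_0$. Glue only the types in $D_0$.
\begin{enumerate}
\item[(a)] The probability that no cycle is formed tends to $\det(I-P_0)^{1/2}>0$.
\item[(b)] The resulting paths form a system with types $D\setminus D_0$ and some matrix $N'$. There is a deterministic $\nu'$ such that $N'/n=\nu'+o(1)$ with overwhelming probability, and $N'_{\al\be}=0$ whenever $\nu'_{\al\be}=0$. The classes of the corresponding transition matrix are the classes of $P$ intersected with $D\setminus D_0$.
\end{enumerate}
\end{lemma}

Both lemmas concern arbitrary sequences, so they hold uniformly over any family of systems for which their hypotheses hold uniformly.

Finally, we need two facts about Gaussian sums. We write $f_X$ for the density of $X$ and $\varphi$ for the standard normal density. The first fact is Laplace's method on a lattice (compare~\cite{GJR}).

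\begin{lemma}\label{lem:sum}
Let $X$ be a non-degenerate centered Gaussian vector in $\R^k$, let $g$ be positive and continuous, and let the integer matrix $L$ map $\Z^k$ onto $\Z^m$. Let $\Lambda_n$ be a translate of $\Z^k$ and let $y_n\in L\Lambda_n$ be bounded. Suppose that numbers $a_n(z)$, defined for $z\in\Lambda_n$ with $Lz=y_n$, satisfy
\[
0\le a_n(z)\le Cn^{(m-k)/2}e^{-c|z|^2/n}
\]
for some constants $C,c>0$, and that $a_n(z)\sim n^{(m-k)/2}f_X(z/\sqrt n)g(z/\sqrt n)$ uniformly for $|z|=O(\sqrt n)$. Then
\[
\sum_za_n(z)\to f_{LX}(0)\,\E(g(X)\mid LX=0)<\infty .
\]
\end{lemma}

\begin{proof}
After a unimodular change of coordinates, $L$ is a coordinate projection. The sum is then a Riemann sum for the integral of $f_Xg$ over the kernel of $L$, and dominated convergence applies.
\end{proof}

In our applications $a_n(z)$ is estimated by Stirling's formula. This gives the correct power of $n$ when all factorials have arguments of order $n$. In the remaining range $|z|=\Omega(n)$, so a polynomial error is absorbed by decreasing~$c$. Thus the required upper bound follows from a quadratic bound on the exponent.

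The second fact is closely related to the Bethe--zeta formula of Watanabe and Fukumizu~\cite{WF}, which Mori and Tanaka~\cite{MT} applied to random covers.

\begin{lemma}\label{lem:gauss}
Let $J$ be the matrix of an involution $\al\mapsto\bar\al$ without fixed points on a set $D$ of size $2m$. Let $D^+$ contain one element of each pair, and let $\epsilon=\pm1$. Let $\xi$ be a centered Gaussian vector in $\R^D$ with covariance $I+W$, and put $\eta=(\xi_\al-\epsilon\xi_{\bar\al})_{\al\in D^+}$. If $\eta$ has a density and
\[
\Gamma=f_\eta(0)\,\E\Big(\prod_{\al\in D^+}\varphi(\xi_\al)^{-1}\Bigm|\eta=0\Big)
\]
is finite, then $\Gamma=\det(I-\epsilon WJ)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\Pi_\pm=(I\pm\epsilon J)/2$. Then $|\Pi_-\xi|^2=|\eta|^2/2$, and if $\eta=0$ then $|\Pi_+\xi|^2/4=\sum_{D^+}\xi_\al^2/2$. Given $\eta=y$, the vector $\Pi_+\xi$ is Gaussian with a fixed covariance and with mean linear in $y$. Hence $\E(e^{|\Pi_+\xi|^2/4}\mid\eta=y)$, being finite at $y=0$, is continuous and at most $e^{O(1+|y|^2)}$. Therefore, as $t\to\infty$,
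\[
t^{m/2}\,\E\exp\big(|\Pi_+\xi|^2/4-t|\Pi_-\xi|^2/2\big)\to2^{m/2}\Gamma .
\]
For large $t$ the expectation equals $\det\big(I+(I+W)(t\Pi_--\Pi_+/2)\big)^{-1/2}$. So the limit is also equal to $\det(B)^{-1/2}$, where
\[
B=\tfrac12(I-W)\Pi_++(I+W)\Pi_-=(I-\epsilon WJ)(\tfrac12\Pi_++\Pi_-).
\]
The last factor has determinant $2^{-m}$.
\end{proof}

\section{The construction}\label{sec:con}

Let $G$ be as in Theorem~\ref{thm:main}. By averaging, there is a fractional $2$-factor $x$ with $0<x_e<1$ for all free edges $e$. Let $b(v)$ be $2$ minus the number of forced edges at $v$. The weights of the free edges at $v$ sum to $b(v)$. So either $b(v)=0$ and there are no free edges at $v$, or there are more than $b(v)$ of them. In particular, $b=1$ on every free cycle. Also, $n$ is admissible if and only if $n\sum_{v\in K'}b(v)$ is even for every free component~$K'$.

We shall cover the vertices outside the flexible part of the lift by paths, and then appeal to the following statement, which is proved in Section~\ref{sec:an}. The case $U=\emptyset$ already gives Theorem~\ref{thm:regular}.

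\begin{proposition}\label{prop:main}
Let $K$ be a non-empty graph none of whose components is a cycle. Let $b:V(K)\to\{1,2\}$ and $x:E(K)\to(0,1)$ satisfy $\sum_{e\ni v}x_e=b(v)$ for all $v$, and put $U=b^{-1}(1)$. Let $n\to\infty$ through values for which $n\sum_{v\in K'}b(v)$ is even for every component $K'$ of $K$.

For each $n$ fix a perfect matching on the set of all vertices above $U$, and call its edges {\em links}. Suppose that for $u,v\in U$, possibly equal, the number of vertices above $u$ which are linked to a vertex above $v$ is $(q_{uv}+o(1))n$, and is zero if $q_{uv}=0$. Suppose that $K$ becomes connected when all pairs $uv$ with $q_{uv}>0$ are added as edges. Then aas the union of the random lift $\tilde K$ and the links has a Hamilton cycle containing every link.
\end{proposition}

Assume that all free cycles of $G$ are even and that the union $K$ of the other free components is non-empty. This is the case if there is an acyclic selection, since for $K=\emptyset$ any selection would form a $2$-factor of $G$ together with the forced edges. Fix a selection, acyclic if possible, and fix $0<\eps<1/2$.

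\smallskip
{\bf Phase 1 -- Free cycles.}
{\em Generate the lift of each free cycle $C$, and pick a component of it containing a fraction $t_C\in[\eps',\eps]$ of its vertices. In this component choose the edges of $\tilde C$ which do not lie above the selection. In the other components choose those which do.}

The components of $\tilde C$ correspond to the cycles of a uniformly random permutation of $[n]$. The number of such cycles with length in $[\eps'n,\eps n]$ has mean $\log(\eps/\eps')+o(1)$ and variance at most its mean. Hence we can fix $\eps'>0$ so that, for large $n$, this phase succeeds with probability at least $1-\eps$. The chosen edges form a perfect matching of each $\tilde C$.

\smallskip
{\bf Phase 2 -- Forced edges.}
{\em Generate the edges above the forced edges. If these and the chosen edges contain a cycle, stop. Otherwise they form paths, which cover all vertices outside $\tilde K$ and join the vertices above $U=\{v\in V(K):b(v)=1\}$ in pairs. Replace each path by a link.}

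This is an instance of Lemma~\ref{lem:partial}. The set $D_0$ consists of the half-edges of the forced edges of $G$, and the involution exchanges the two halves of an edge. For each $u\in U$ there is one more type, called {\em terminal}, which is fixed by the involution. The pieces are the chosen edges, the vertices above $b^{-1}(0)$, and the vertices above $U$. The ends of a piece are the forced half-edges incident with it, and a vertex above $u\in U$ has a second end, of terminal type $u$.

By compactness we may assume that the vector $t=(t_C)$ converges. Both perfect matchings of each $C$ are used with positive density. So the components of the type graph correspond to the non-trivial components of $G^*-E(K)$. Each of them contains a terminal type, because $G^*$ is connected. By Lemma~\ref{lem:partial}(a), the phase succeeds with probability tending to $\det(I-P_0(t))^{1/2}>0$, where $P_0(t)$ depends continuously on $t$.

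A class containing a terminal type is invariant under the involution, so it is a whole component of the type graph. By Lemma~\ref{lem:partial}(b), the links aas satisfy the assumptions of Proposition~\ref{prop:main}, and any two vertices of $U$ in the same component of $G^*-E(K)$ are connected by pairs with $q_{uv}>0$. This gives the required connectivity.

\smallskip
{\bf Phase 3 -- Closing the cycle.}
{\em Generate $\tilde K$, find a Hamilton cycle through all links, and replace each link by its path.}

The lift $\tilde K$ is independent of the earlier phases, so by Proposition~\ref{prop:main} this phase aas succeeds. Altogether,
\[
\liminf h_n(G)\ge(1-\eps)\min_{\eps'\le t_C\le\eps}\det(I-P_0(t))^{1/2}>0 ,
\]
which is the first statement of Theorem~\ref{thm:main}(iii). If the selection is acyclic, then $P_0(0)$ moves along the paths of a forest, so it is nilpotent and $\det(I-P_0(0))=1$. Letting $\eps\to0$ proves Theorem~\ref{thm:main}(i).

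\section{The analysis of the last phase}\label{sec:an}

We prove Proposition~\ref{prop:main} by verifying the assumptions of Theorem~\ref{thm:ssc}. Every vertex $v$ of $K$ has degree greater than $b(v)$. A vertex of degree at least $3$ is called a {\em branch vertex}. At each branch vertex $v$, let $\mu_v$ be the distribution on $b(v)$-sets of edges at $v$ given by Lemma~\ref{lem:entropy}. At a vertex $v$ of degree $2$ we have $b(v)=1$, and we put $\mu_v(\{e\})=x_e$.

\smallskip
{\bf Step 1 -- Labellings.}
There are integers $k_e=nx_e+O(1)$ with $\sum_{e\ni v}k_e=nb(v)$ for all $v$. Indeed, on a non-bipartite component the columns of the incidence matrix generate all integer vectors with even sum. On a bipartite component they generate all integer vectors with equal sums on the two sides. In either case $nb$ lies in this lattice, by the parity assumption or by the existence of $x$. So the bounded error caused by rounding $nx$ can be removed by a bounded correction.

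Similarly, the indicator vectors of the $b(v)$-sets of edges at $v$ generate all integer vectors with sum divisible by $b(v)$. So there are integers $n_v(S)=n\mu_v(S)+O(1)$ with $\sum_{S\ni e}n_v(S)=k_e$ for all $e\ni v$, and hence with $\sum_Sn_v(S)=n$.

A {\em labelling} $\sigma$ gives each vertex above $v$ a label $S$, using the label $S$ exactly $n_v(S)$ times in this fiber. The half-edge above $e$ at a vertex labelled $S$ has {\em state} $1_{e\in S}$. We call $\sigma$ {\em realized} if every edge of $\tilde K$ joins half-edges in the same state. In that case the edges in state $1$ and the links form a $2$-factor $F_\sigma$. Let $Z$ be the number of realized labellings, and let $Y$ be the number of those for which $F_\sigma$ is connected. It is enough to show that aas $Y>0$.

Each labelling is realized with probability $\prod_e\binom n{k_e}^{-1}$. Given that it is realized, the half-edges above each edge are matched uniformly at random within each state.

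\smallskip
{\bf Step 2 -- Passages and the first moment.}
Let $D$ be the set of half-edges $(v,e)$ of $K$, with the involution which exchanges the halves of an edge. We define two kinds of {\em passages} from $(u,e)$ to $(v,f)$. Each has a weight $w$ and a stochastic matrix $T$ indexed by the states $0,1$.
\begin{itemize}
\item If $u=v$ and $e\ne f$, there is a {\em direct} passage, with $w=1$ and $T(s,t)=\mu_v(1_{f\in S}=t\mid1_{e\in S}=s)$.
\item If $u,v\in U$ and $q_{uv}>0$, there is a {\em linked} passage, with $w=q_{uv}$ and $T(0,1)=T(1,1)=x_f$.
\end{itemize}
Put $p=T(1,1)$. Let $\rho$ be the correlation of $1_{e\in S}$ and $1_{f\in S}$ for a direct passage, and let $\rho=0$ for a linked one. With $\chi_e(s)=(s-x_e)/\sqrt{x_e(1-x_e)}$ we have
\begin{equation}\label{eq:T}
T\mathbf 1=\mathbf 1,\qquad T\chi_f=\rho\chi_e .
\end{equation}
Correlations are non-positive, so $p<1$, $T(1,0)>0$ and $T(0,1)>0$. Moreover, $|\rho|<1$ except for a direct passage at a vertex of degree $2$, where $\rho=-1$ and $p=0$. For a function $g$ on passages define the matrix
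\[
P[g]_{\al\be}=\sum_{\text{passages from }\al\text{ to }\bar\be}w\,g .
\]

Let $\sigma$ be a uniformly random labelling. A transposition of two labels changes the number of links with given end labels by $O(1)$. So, by the Azuma--Hoeffding inequality, with overwhelming probability the number of oriented links from a vertex above $u$ labelled $S$ to a vertex above $v$ labelled $S'$ is $(q_{uv}\mu_u(S)\mu_v(S')+o(1))n$, for all $u,v,S,S'$. We call such labellings {\em typical}.

Given that $\sigma$ is realized, $F_\sigma$ arises by gluing a system with types $D$. Its pieces are the links and the vertices above $b^{-1}(2)$, and its ends are the half-edges in state $1$. For typical $\sigma$ this system is exact, it has $M=\sum_ek_e$ pieces, and its transition matrix is $P=P[p]$.

The type graph is connected. Indeed, the half-edges at a vertex with $b=2$ are pairwise adjacent in it. If $q_{uv}>0$, then all half-edges at $u$ are adjacent to all half-edges at $v$, and every $u\in U$ has such a $v$. So the claim follows from the connectivity assumption of the proposition. By Lemma~\ref{lem:cycle},
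\begin{equation}\label{eq:first}
\E Y\sim\psi_n\,\E Z,\qquad\text{where}\quad\psi_n=c_\kappa M^{-\kappa/2}\pdet(I-P)^{1/2}=\Theta(n^{-\kappa/2}).
\end{equation}

\smallskip
{\bf Step 3 -- Short cycles.}
A {\em pattern} $c$ of length $\ell\ge1$ is a cyclic sequence of $\ell$ passages, up to rotation and reversal, in which a passage ending at $\al$ is followed by one starting at $\bar\al$. Every cycle in the union of $\tilde K$ and the links has a pattern, whose length is the number of its edges in $\tilde K$. Let $X_c$ count the cycles with pattern $c$.

Let $w_c$, $p_c$ and $\rho_c$ be the products of $w$, $p$ and $\rho$ along $c$. They do not depend on the direction; for $p_c$ this holds because $x_ep$ is unchanged when a passage from $(u,e)$ is reversed. Let $\lambda_c$ be $w_c$ divided by the number of rotations and reflections which preserve the sequence. For integers $i,j\ge0$ we then have
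\begin{equation}\label{eq:trace}
\sum_{c\text{ of length }\ell}\lambda_c\,p_c^i\rho_c^j=\frac1{2\ell}\tr P[p^i\rho^j]^\ell .
\end{equation}

Condition (a) of Theorem~\ref{thm:ssc} follows by the method of moments. Contract the links. In the resulting graph, the expected number of connected subgraphs of bounded size with more edges than vertices is $O(1/n)$. So we need only count families of cycles which remain disjoint cycles after the contraction. A passage can be placed in $(w+o(1))n$ ways and an edge is present with probability $(1+o(1))/n$. Hence $\E\prod_c(X_c)_{j_c}\to\prod_c\lambda_c^{j_c}$.

For (b), condition on a labelling $\sigma$ being realized. The conditional expectation of $\prod_c(X_c)_{j_c}$ is $O(1)$, so atypical labellings are negligible. Let $\sigma$ be typical, and condition further on the presence of a given bounded set of edges compatible with $\sigma$. If these edges close a cycle of $F_\sigma$, then $F_\sigma$ is disconnected. Otherwise they change the system of Step~2 in $O(1)$ pieces, and by Lemma~\ref{lem:cycle} the probability that $F_\sigma$ is connected is still $(1+o(1))\psi_n$.

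Thus overlapping families are again negligible, and it remains to count disjoint cycles, none of which has all its edges in state $1$. Write $x_e(1)=x_e$ and $x_e(0)=1-x_e$. A passage starting at $(u,e)$, with states $s$ and $t$ at its ends, can be placed in $(wx_e(s)T(s,t)+o(1))n$ ways. An edge above $e$ in state $s$ is present with probability $(1+o(1))/(nx_e(s))$. Summing over the states, a cycle with pattern $c$ contributes the factor $\lambda_c(\tr\prod T-p_c)$, where the product is taken along $c$. By~\eqref{eq:T}, $\tr\prod T=1+\rho_c$. So (b) holds with
\begin{equation}\label{eq:delta}
\delta_c=\rho_c-p_c .
\end{equation}

We check that $\delta_c>-1$. If $c$ has a linked passage, then $\delta_c=-p_c>-1$. Otherwise $c$ is a closed non-backtracking walk in $K$. It has length at least $2$ and visits a branch vertex, so $|\rho_c|<1$, which settles the case $p_c=0$. If $p_c>0$, then an assignment of states with exactly one $0$ makes a positive contribution to the sum $1+\delta_c=\tr\prod T-p_c$ of non-negative terms.

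\smallskip
{\bf Step 4 -- Pairs of $2$-factors.}
For labellings $\sigma,\sigma'$ let the {\em table} $\pi_v$ be the empirical distribution of the pair of labels in the fiber of $v$. Both labellings can be realized only if the tables are {\em consistent}, that is, $(\pi_u)_e=(\pi_v)_e=:\pi_e$ for every edge $e=uv$. In that case both are realized with probability
\[
\prod_e\frac{\prod_{s,t}(n\pi_e(s,t))!}{n!}=\prod_e\binom n{k_e}^{-2}H_e(\pi_e)^{-1},
\]
where $H_e(\pi_e)$ is the probability that two independent random $k_e$-subsets of $[n]$ have $n\pi_e(1,1)$ common elements. Let $H_v(\pi_v)$ be the probability that two independent random labellings have the table $\pi_v$ at $v$. Then
\begin{equation}\label{eq:Z2}
\frac{\E Z^2}{(\E Z)^2}=\sum_{\text{consistent tables}}\ \frac{\prod_vH_v(\pi_v)}{\prod_eH_e(\pi_e)} .
\end{equation}

Since no component of $K$ is a cycle, its edges split into {\em threads}: paths with inner vertices of degree $2$ whose ends, possibly equal, are branch vertices. At a vertex $v$ of degree $2$, the table $\pi_v$ is determined by $\pi_e$, and $H_v(\pi_v)=H_e(\pi_e)$, for either edge $e$ at $v$. So~\eqref{eq:Z2} reduces to a sum over the tables at the branch vertices, with one factor $H_e^{-1}$ for each thread.

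The margins of all tables are within $O(1/n)$ of their limits. Hence, by Stirling's formula, the exponential parts of $H_v$ and $H_e$ are
\[
\exp\big(-n\KL(\pi_v\|\mu_v\otimes\mu_v)+o(1)\big)\quad\text{and}\quad\exp\big(-n\KL(\pi_e\|\mu_{v,e}\otimes\mu_{v,e})+o(1)\big),
\]
where $\mu_{v,e}=(\mu_v)_e$. The second divergence is constant along a thread, and we charge half of it to each end. By Lemma~\ref{lem:entropy}(b) and Pinsker's inequality, the exponential part of a term of~\eqref{eq:Z2} is at most
\begin{equation}\label{eq:tail}
\exp\Big(-cn\sum_{v\text{ branch}}\|\pi_v-\mu_v\otimes\mu_v\|^2+o(1)\Big)
\end{equation}
for some constant $c>0$.

We now apply Lemma~\ref{lem:sum}. The integer table $n\pi_v$ ranges over a translate of the lattice of integer matrices with zero row and column sums. By Stirling's formula it satisfies the local limit theorem there, with covariance $n\,\Sigma_v\otimes\Sigma_v$, where $\Sigma_v=\operatorname{diag}(\mu_v)-\mu_v\mu_v^{\mathsf T}$. For a half-edge $\al=(v,e)$ at a branch vertex put
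\[
\xi_\al=\frac{n(\pi_v)_e(1,1)-k_e^2/n}{\sqrt n\,x_e(1-x_e)} .
\]
The limiting covariance of $\xi$ is $I+W$, where $W_{\al\be}=\rho^2$ if there is a direct passage from $\al$ to $\be$ with correlation $\rho$, and $W_{\al\be}=0$ otherwise. For bounded $\xi_\al$ we have $H_e(\pi_e)\sim\varphi(\xi_\al)/(\sqrt n\,x_e(1-x_e))$.

Complementing two sets $A,B\subset[n]$ does not change $|A\cap B|-|A||B|/n$. So consistency means precisely that $\xi_\al=\xi_\be$ whenever $\al$ and $\be$ are the two ends of a thread. Let $J$ be the matrix of the involution which exchanges these ends.

The lattice map given by these constraints is surjective. To see this, take distinct edges $e,f,f'$ at a branch vertex $v$. Choose labels such that $S_2$ is $S_1$ with $e$ replaced by $f$, and $S_2'$ is $S_1'$ with $e$ replaced by $f'$. Add $1$ to the entries $(S_1,S_1')$ and $(S_2,S_2')$ of $n\pi_v$, and subtract $1$ from the entries $(S_1,S_2')$ and $(S_2,S_1')$. This preserves the margins, increases $n(\pi_v)_e(1,1)$ by $1$, and does not change the corresponding number for any other edge at $v$.

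By Lemma~\ref{lem:sum}, the sum~\eqref{eq:Z2} tends to the quantity $\Gamma$ of Lemma~\ref{lem:gauss} with $\epsilon=1$. The row sums of $WJ$ are less than $1$, by Lemma~\ref{lem:entropy}(a). Hence
\begin{equation}\label{eq:Z2lim}
\frac{\E Z^2}{(\E Z)^2}\to\det(I-WJ)^{-1/2}=\exp\sum_{\ell\ge1}\frac{\tr(WJ)^\ell}{2\ell}=\exp\sum_c\lambda_c\rho_c^2<\infty .
\end{equation}
For the last equality, note that the patterns with $\rho_c\ne0$ are the closed non-backtracking walks in $K$. These correspond to the closed non-backtracking walks along threads, with the same symmetries, and $\rho^2=1$ at vertices of degree $2$.

\smallskip
{\bf Step 5 -- Pairs of Hamilton cycles.}
By~\eqref{eq:tail}, the tables with some $\|\pi_v-\mu_v\otimes\mu_v\|>n^{-1/3}$ contribute $n^{-\omega(1)}=o(\psi_n^2)$ to~\eqref{eq:Z2}. Fix any other consistent tables, take a uniformly random pair $(\sigma,\sigma')$ with these tables, and condition on both labellings being realized. The conditioning does not change the law of the pair. As in Step~2, with overwhelming probability the four labels at the ends of the links have asymptotically the product distribution. Fix such a pair. The half-edges are now matched uniformly and independently within each of the four joint states.

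The $2$-factor $F_\sigma$ arises by gluing the pieces of Step~2, where the type of an end is now a pair $(\al,t)$, with $t$ its state under $\sigma'$. This system is exact, and its transition matrix is
\[
\hat P_{(\al,t),(\be,t')}=\sum_{\text{passages from }\al\text{ to }\bar\be}w\,p\,T(t,t').
\]
By~\eqref{eq:T}, $\hat P$ is similar to $P\oplus P[p\rho]$. Since $P$ is stochastic and $|\rho|<1$ whenever $p>0$, the absolute row sums of $P[p\rho]$ are less than $1$. So the eigenvalue $1$ of $\hat P$ has multiplicity $\kappa$. The classes of $\hat P$ are therefore the preimages of those of $P$, and the type graph is connected. By Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:one}
\PP(F_\sigma\text{ is connected})\sim\psi_n\det(I-P[p\rho])^{1/2},
\end{equation}
and the same holds for $F_{\sigma'}$.

Next we expose first the edges which have state $1$ in both labellings. This glues the types $(\al,1)$, and the restriction of $\hat P$ to these types is $P[p^2]$. Let $\mathcal A$ be the event that the exposed edges and the links contain no cycle. It is necessary for either $2$-factor to be connected, and by Lemma~\ref{lem:partial}(a),
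\[
\PP(\mathcal A)\to a:=\det(I-P[p^2])^{1/2}>0 .
\]
Given the exposed edges, $F_\sigma$ and $F_{\sigma'}$ are independent. By Lemmas~\ref{lem:partial}(b) and~\ref{lem:cycle}, there are deterministic numbers $\theta_n,\theta_n'=\Theta(n^{-\kappa/2})$ with the following property. On $\mathcal A$, apart from an event of probability $n^{-\omega(1)}$, the conditional probabilities that $F_\sigma$ and $F_{\sigma'}$ are connected are asymptotic to $\theta_n$ and $\theta_n'$.

Thus both $a\theta_n$ and $a\theta_n'$ are asymptotic to the right side of~\eqref{eq:one}. The probability that both $2$-factors are connected is therefore asymptotic to
\[
a\theta_n\theta_n'\sim\psi_n^2\,\frac{\det(I-P[p\rho])}{\det(I-P[p^2])^{1/2}}=\psi_n^2\exp\sum_c\lambda_c(p_c^2-2p_c\rho_c),
\]
uniformly over the tables considered. Here we used~\eqref{eq:trace}. The series converges absolutely, because $P[p^2]$ has row sums less than $1$ and $\sum_c\lambda_c\rho_c^2<\infty$. Combining this with~\eqref{eq:first}, \eqref{eq:delta} and~\eqref{eq:Z2lim}, we get
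\[
\frac{\E Y^2}{(\E Y)^2}\to\exp\sum_c\lambda_c(\rho_c-p_c)^2=\exp\sum_c\lambda_c\delta_c^2<\infty .
\]
This is condition (c) of Theorem~\ref{thm:ssc}, and Proposition~\ref{prop:main} follows.\qed

\section{The obstructions}\label{sec:obs}

Suppose that an $n$-lift of $G$ has a Hamilton cycle $H$. Counting the edges of $H$ above each edge of $G$ and dividing by $n$ gives a fractional $2$-factor. So $H$ uses all edges above the forced edges and none above the null edges. In particular, $G^*$ is connected. For a free component $K'$, the number $n\sum_{v\in K'}b(v)$ is twice the number of edges of $H$ above $K'$, so $n$ is admissible. Moreover, $H$ induces a perfect matching on the lift of every free cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The lift of an odd cycle has a perfect matching only if the corresponding random permutation has no cycle of odd length. The probability of this tends to $0$. So assume that all free cycles are even.

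For each selection fix a cycle of $G$ made of its edges and forced edges, and let $C_1,\dots,C_j$ be the distinct cycles obtained. Let $X$ count the $j$-tuples of vertex-disjoint cycles in $\tilde G$ whose $i$th member projects bijectively onto $C_i$. Then $\E X\to1$. Also $\E X^2=O(1)$, because a union of cycles has at least as many edges as vertices.

Call a tuple {\em bad} if, for every free cycle $C$, all its edges above $C$ lie in one component of $\tilde C$. Condition on the presence of a given tuple. Its edges above $C$ form a matching, say of size $i\ge1$, where $i$ is bounded. Fix a base vertex of $C$, and expose the lifts of the closed walk once around $C$ which pass through these $i$ edges. Aas they are $i$ disjoint paths. Contracting them leaves a uniformly random permutation of $n-i$ elements, in which $i$ given elements lie on one cycle with probability $1/i$. Different free cycles are lifted independently, so the number $X'$ of bad tuples has $\E X'=\Omega(1)$. Hence
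\[
\PP(X'>0)\ge(\E X')^2/\E X^2=\Omega(1).
\]

Suppose that $n\ge2$ and that $\tilde G$ has both a bad tuple and a Hamilton cycle $H$. On each component of $\tilde C$, the edges of $H$ are exactly those above one of the two perfect matchings of $C$. The components containing edges of the tuple therefore determine a selection, which we complete arbitrarily on the remaining free cycles. The member of the tuple corresponding to this selection is contained in $H$. But it has at most $|V(G)|$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}(iii)]
Let $\delta(G)\ge3$, so that every vertex is incident with an edge which is not forced. If every vertex were also incident with a forced edge, there would be a closed walk of even length alternating between forced and non-forced edges. Take the fractional $2$-factor $x$ of Section~\ref{sec:con}. Decreasing it slightly at each forced step of the walk and increasing it by the same amount at each other step gives a fractional $2$-factor which is less than $1$ on a forced edge. This is impossible. So some vertex has $b(v)=2$, and it is incident with at least three free edges.
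\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take disjoint sets $A=\{a_1,\dots,a_{s+1}\}$, $B$ of size $s$, and $R=\{v_1,\dots,v_6,u,u'\}$. Join every vertex of $B$ to every vertex of $A\cup R$. Add the hexagon $v_1\dots v_6$ and the six edges
\begin{equation}\label{eq:forced}
uv_1,\quad uv_2,\quad u'v_4,\quad u'v_5,\quad a_1v_3,\quad a_2v_6 .
\end{equation}
The resulting graph $G$ has minimum degree $s$.

In a fractional $2$-factor the edges at $A$ have total weight $2s+2$. At most $2s$ of it goes to $B$, and at most $2$ goes to $R$. Hence all edges between $B$ and $R$ are null, and all edges in~\eqref{eq:forced} are forced. We obtain a fractional $2$-factor by giving weight $1/2$ to the edges of the hexagon, $1/s$ to the edges between $\{a_1,a_2\}$ and $B$, and $2/s$ to the other edges between $A$ and $B$.

So $G^*$ is connected, and the free components are the hexagon and $K_{s+1,s}$. They are left by six and two forced edges respectively, so every $n$ is admissible. One selection closes the triangle $uv_1v_2$, and the other closes $u'v_4v_5$. Parts (ii) and (iii) of Theorem~\ref{thm:main} both apply.
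\end{proof}

\section{Proofs of the Lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Consider the distributions $\mu^\theta(S)\propto\prod_{e\in S}w_e$, where $w_e=\exp(\theta_e)$ and $\sum_e\theta_e=0$. By the standard theory of exponential families, the vector of marginals of $\mu^\theta$ is a diffeomorphism onto $\Delta=\{y\in(0,1)^d:\sum_ey_e=b\}$. Its derivative is the covariance matrix $C$ of the indicators $1_{e\in S}$. Let $\mu$ be the member of this family with marginals $x$.

For every $\theta$ and $e\ne f$ we have $C_{ef}<0$. This is clear for $b=1$. For $b=2$, the entry $C_{ef}$ is a positive multiple of $s_2-s_1^2<0$, where $s_i$ is the $i$th elementary symmetric polynomial in the weights other than $w_e$ and $w_f$. Since $|S|$ is constant, $C_{ee}=\sum_{f\ne e}|C_{ef}|$. As $d\ge3$, it follows that $|C_{ef}|<C_{ff}$, and so
\[
\sum_{f\ne e}\rho_{ef}^2=\sum_{f\ne e}\frac{|C_{ef}|}{C_{ee}}\cdot\frac{|C_{ef}|}{C_{ff}}<1 .
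\]
This proves (a).

Let $V$ be the diagonal part of $C$. The matrix $2V-C$ has the quadratic form $\sum_{e<f}|C_{ef}|(g_e+g_f)^2$, which is positive definite because $d\ge3$. So the eigenvalues of $V^{-1/2}CV^{-1/2}$ lie in $[0,2)$, and
\begin{equation}\label{eq:hess}
2g^{\mathsf T}Cg-g^{\mathsf T}CV^{-1}Cg>0\qquad\text{whenever }Cg\ne0 .
\end{equation}

For $y\in\Delta$ let $R(y)$ be the minimum of $\KL(\nu\|\mu)$ over all $\nu$ with marginals $y$. It is attained at the corresponding $\mu^\theta$, and the second derivative of $R$ in the direction $Cg$ is $g^{\mathsf T}Cg$. Let $R_0(y)$ be the sum over $e$ of the divergences of the Bernoulli law with mean $y_e$ from $\mu_e$. Its Hessian is $V^{-1}$.

By~\eqref{eq:hess}, the function $2R-R_0$ has a positive definite Hessian on the bounded convex set $\Delta$. It vanishes at $x$, as does its gradient. Hence $2R(y)-R_0(y)\ge c|y-x|^2$ on $\Delta$, for some $c>0$. Since $R_0(y)\le\sum_e(y_e-x_e)^2/(x_e(1-x_e))$, there is $\gamma>0$ with $R_0\le(2-\gamma)R$. By continuity, every distribution $\nu$ on $b$-sets satisfies
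\begin{equation}\label{eq:single}
\sum_e\KL(\nu_e\|\mu_e)\le(2-\gamma)\KL(\nu\|\mu).
\end{equation}

Now let $(S,S')$ have law $\pi$. Let $\nu$ be the law of $S'$, and let $\nu^{S'}$ be the conditional law of $S$ given $S'$. The chain rule and convexity give
\begin{align*}
\KL(\pi\|\mu\otimes\mu)&=\KL(\nu\|\mu)+\E\KL(\nu^{S'}\|\mu),\\
\KL(\pi_e\|\mu_e\otimes\mu_e)&\le\KL(\nu_e\|\mu_e)+\E\KL(\nu^{S'}_e\|\mu_e).
\end{align*}
Summing over $e$ and applying~\eqref{eq:single} to $\nu$ and to each $\nu^{S'}$ proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
An {\em orientation} $O$ declares one end of each piece to be first and the other to be last. Let $i_\al$ be the number of first ends of type $\al$. Call $O$ {\em balanced} if $i_\al+i_{\bar\al}=r_\al$ for all $\al$. In that case there are $\prod_{\al\in D}i_\al!$ gluings which {\em respect} $O$, that is, join last ends to first ends; otherwise there are none. Let $\theta(O)$ be the fraction of these gluings which produce a single cycle.

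Represent a piece with first end of type $\al$ and last end of type $\bar\be$ by an arc from $\al$ to $\be$. In this digraph $\al$ has in-degree and out-degree $i_\al$, and the gluings counted by $\theta(O)$ are its Euler circuits. If all $i_\al$ are positive, the BEST theorem~\cite{BEST} says that there are $\tau\prod_\al(i_\al-1)!$ of them, where $\tau$ is the number of spanning arborescences with a given root. Let $P_O$ be the transition matrix of the random walk on the digraph. By the matrix-tree theorem, the principal minor of $I-P_O$ obtained by deleting $\al$ is $\tau i_\al/\prod_\be i_\be$. Summing over $\al$ gives
\begin{equation}\label{eq:best}
M\theta(O)=\text{the sum of the principal minors of $I-P_O$ of order }|D|-1 .
\end{equation}
The right side is bounded, and it tends to $\pdet(I-P)$ if $P_O$ tends to an irreducible matrix $P$.

\smallskip
{\sl Case 1.}\quad $\kappa=2$.
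\smallskip

Let the classes be $C$ and $\bar C$, and let the first end of each piece be the one in $C$. Every gluing respects this orientation. Applying~\eqref{eq:best} to the digraph on $C$, we find that the probability of a single cycle is asymptotic to $\pdet(I-P_C)/M$, where $P_C$ is the restriction of $P$ to $C$. The restriction of $P$ to $\bar C$ is similar to the transpose of $P_C$. Hence $\pdet(I-P)=\pdet(I-P_C)^2$, as required.

\smallskip
{\sl Case 2.}\quad $\kappa=1$.
\smallskip

Let $D^+$ contain one type from each pair, so that $M=\sum_{D^+}r_\al$. There are $\prod_{D^+}r_\al!$ gluings, and one which gives a single cycle respects exactly two orientations. So twice the required probability equals
\begin{equation}\label{eq:orient}
\E\Big(1_{O\text{ balanced}}\ \theta(O)\prod_{\al\in D^+}2^{r_\al}\binom{r_\al}{i_\al}^{-1}\Big),
\end{equation}
where $O$ is uniformly random. We condition on the orientations of the $O(1)$ pieces with $\nu_{\al\be}=0$; the estimates below do not depend on them. Let $t_{\al\be}$ be the fraction of first ends among the ends counted by $N_{\al\be}$, and let $t_\al=i_\al/r_\al$. Then $t_{\al\be}+t_{\be\al}=1$, and~\eqref{eq:orient} is a sum over the values of the independent binomial variables $N_{\al\be}t_{\al\be}$, one for each pair $\{\al,\be\}$ with $\al\ne\be$ and $\nu_{\al\be}>0$.

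Put $\omega(t)=t\log(2t)+(1-t)\log(2-2t)$, so that $\omega''\ge4$. The exponential part of a term is $e^{-\Phi+O(1)}$, where
\[
\Phi=\frac12\sum_{\al\in D}\Big(\sum_\be N_{\al\be}\,\omega(t_{\al\be})-r_\al\,\omega(t_\al)\Big)\ge\sum_{\al,\be}N_{\al\be}(t_{\al\be}-t_\al)^2 .
\]
If $\nu_{\al\be}>0$, then $t_{\al\be}-t_\al$ and $t_{\be\al}-t_\be$ are $O(\sqrt{\Phi/n})$. For a balanced orientation, so is $t_\al-t_{\bar\be}=t_\al+t_\be-1$. As $P$ is irreducible, the same bound holds for $t_\al-t_{\bar\al}=2t_\al-1$. Hence $\Phi\ge cn\sum_{\nu_{\al\be}>0}(t_{\al\be}-1/2)^2$ for some $c>0$. This is the quadratic bound needed in Lemma~\ref{lem:sum}. In the central range $P_O\to P$, so $\theta(O)\sim\pdet(I-P)/M$.

Balance means that the vector $y=(i_\al+i_{\bar\al}-r_\al)_{\al\in D^+}$ vanishes. This vector lies in the lattice of integer vectors with sum zero. The changes in $y$ caused by reversing pieces with $\nu_{\al\be}>0$ generate this whole lattice, because the type graph is connected.

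The variables $(2i_\al-r_\al)/\sqrt{r_\al}$ converge to a Gaussian vector $\zeta$ with covariance $I-A$, where $A_{\al\be}=\nu_{\al\be}/\sqrt{\nu_\al\nu_\be}$. In the central range the factor of the product in~\eqref{eq:orient} indexed by $\al$ is asymptotic to $\sqrt{r_\al}/(2\varphi(\zeta_\al))$. The vector $(2y_\al/\sqrt{r_\al})_{D^+}$ converges to $\eta_0=(\zeta_\al+\zeta_{\bar\al})_{D^+}$. Before passing to the limit, it lies in a lattice of covolume $\frac12\sqrt M\prod_{D^+}(2/\sqrt{r_\al})$ in the hyperplane orthogonal to $(\sqrt{r_\al})_{D^+}$. Let $f_0$ be the density of $\eta_0$ at $0$ within the limiting hyperplane. By Lemma~\ref{lem:sum}, the expectation~\eqref{eq:orient} is asymptotic to
\begin{equation}\label{eq:G0}
\frac{\pdet(I-P)}M\cdot\frac{\sqrt M}2\cdot\Gamma_0,\qquad\Gamma_0=f_0\,\E\Big(\prod_{\al\in D^+}\varphi(\zeta_\al)^{-1}\Bigm|\eta_0=0\Big)<\infty .
\end{equation}

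To evaluate $\Gamma_0$, let $u\in\R^D$ be the unit vector proportional to $(\sqrt{\nu_\al})$, and let $J$ be the matrix of the involution. Then $Au=Ju=u$. Put $\xi=\zeta+gu$, where $g$ is an independent standard normal variable. This adds to $\eta_0$ an independent component of variance $2$ orthogonal to the hyperplane, which vanishes only when $g=0$. So Lemma~\ref{lem:gauss}, with $\epsilon=-1$ and $W=uu^{\mathsf T}-A$, gives
\[
\frac{\Gamma_0}{\sqrt{4\pi}}=\det(I-AJ+uu^{\mathsf T})^{-1/2}=\pdet(I-P)^{-1/2}.
\]
The second equality holds because $AJ$ is similar to $P$ and $u$ is an eigenvector for its simple eigenvalue $1$. Substituting into~\eqref{eq:G0} and dividing by $2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
The set $D\setminus D_0$ is invariant under the involution and meets every component of the type graph, so it meets every class. Hence $P_0$ has spectral radius less than $1$.

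Explore the gluing from a given end: cross its piece, reveal the partner of the end reached, cross the next piece, and so on. Stop on closing a cycle or on reaching an end whose type is not in $D_0$. During the first $\eps n$ steps, the types of the ends through which we enter the pieces have transition probabilities within $O(\eps)+o(1)$ of $P$. Fix a small $\eps>0$. Then the exploration lasts $\ell\le\eps n$ steps with probability $O(\vartheta^\ell)$, for some constant $\vartheta<1$, and at each such step it closes a cycle with conditional probability $O(1/n)$. So the expected number of cycles with $\ell\le\eps n$ pieces is $O(\vartheta^\ell)$, and aas there is no longer cycle.

By the method of moments, the numbers of cycles with $\ell=1,2,\dots$ pieces converge jointly to independent Poisson variables with means $\tr(P_0^\ell)/(2\ell)$. The probability that there is no cycle therefore tends to
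\[
\exp\Big(-\sum_{\ell\ge1}\frac{\tr P_0^\ell}{2\ell}\Big)=\det(I-P_0)^{1/2},
\]
which proves (a).

For $\al,\be\notin D_0$, let $P'_{\al\be}$ be the probability that the chain $P$ started at $\al$ first returns to $D\setminus D_0$ at $\be$. The classes of $P'$ are those described in~(b). The exploration shows that $\E N'_{\al\bar\be}/n\to\nu'_{\al\bar\be}:=\nu_\al P'_{\al\be}$. By exactness, $N'_{\al\bar\be}=0$ if $P'_{\al\be}=0$. Finally, exchanging the partners of two ends changes $N'$ by $O(1)$. So the Azuma--Hoeffding inequality gives $N'=\E N'+O(n^{2/3})$ with overwhelming probability.
\end{proof}

\end{document}
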